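\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\N}{\breve{N}}
\newcommand{\Cs}{\mathcal{C}}
\newcommand{\Lie}{\mathcal{L}}
\newcommand{\Harm}{\mathcal{H}^{1,1}_{\sigma}(X,\R)}
\DeclareMathOperator{\gr}{grad}
\DeclareMathOperator{\Scal}{Scal}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\numberwithin{equation}{section}

\title[A Short Construction of Gnarled cscK Metrics]{A Short Construction of Gnarled K\"ahler Metrics of Constant Scalar Curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We first observe that Addison's gnarled metrics on the trivial punctured disk bundle over a compact K\"ahler manifold $X$ are block diagonal in an explicit splitting of the tangent bundle. Their Ricci forms are block diagonal in the same splitting, which gives a closed formula for the scalar curvature. One application of the implicit function theorem on $X$ then proves Addison's theorem that every K\"ahler class near one of constant scalar curvature gives rise to a complete gnarled metric of constant scalar curvature.
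\end{abstract}
\maketitle

\section{Introduction}

A basic question about any kind of canonical K\"ahler metric is whether it survives a small change of the K\"ahler class. For Calabi's extremal metrics \cite{Cal} on a compact manifold, LeBrun and Simanca \cite{LS1,LS2} showed that it does. For constant scalar curvature K\"ahler (cscK) metrics it may not, since holomorphic vector fields can obstruct the nearby classes.

This obstruction is inherited by metrics with cusps. Let $(X,\sigma)$ be a compact connected cscK manifold of complex dimension $n$, let $\D^*$ be the punctured unit disk, and put $\N=\D^*\times X$. The product of the Poincar\'e metric with $\sigma$ is a complete cscK metric on $\N$, and it is the model for metrics of Poincar\'e type along a divisor. Auvray \cite{Auv} proved that a cscK metric of Poincar\'e type on the complement of a smooth divisor forces the induced class on the divisor to contain a cscK metric. To reach the other classes near $[\sigma]$, Addison \cite{Add,Thesis} enlarged the model by a potential, called the \emph{gnarl}, which is built from the flow of a holomorphic vector field on $X$; see Definition \ref{def:gnarl}. Our purpose is to give a short proof of his result \cite[Theorem 1.1]{Add}. We write $\Harm$ for the space of real $\sigma$-harmonic $(1,1)$-forms.

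\begin{thm}[Addison]\label{thm:main}
Let $(X,\sigma)$ be a compact cscK manifold. Then $0\in\Harm$ has a neighborhood $U$ with the following property. For each $\eta\in U$ there are a smooth K\"ahler metric $\alpha_\eta\in[\sigma+\eta]$ and a real holomorphic vector field $V_\eta$ on $X$ such that the gnarled form associated to $V_\eta$ by $\alpha_\eta$ is a complete cscK metric on $\N$. Its pullback by every constant section of $\N$ lies in $[\sigma+\eta]$.
\end{thm}

The only earlier proof we know is Addison's. In \cite{Add}, positivity and completeness come from a group of isometries of a covering space. The scalar curvature is treated by differentiating the flow with respect to the vector field, pulling back the metric and complex structure by a nonholomorphic diffeomorphism, and expanding the Lichnerowicz operator of the cusp. Here one pointwise identity, Lemma \ref{lem:block}, replaces all of these steps. It shows that the gnarled metric built from a metric $\alpha$ and a holomorphy potential $f$ is cscK exactly when
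\begin{equation}\label{eq:main}
\Scal(\alpha)+2\,\frac{\Delta_\alpha f+f}{1+f}\quad\text{is constant on }X.
\end{equation}
Neither the flow nor the disk occurs in this equation, and its linearization can be read off. Apart from basic Hodge and elliptic theory, the proof quotes only the classical first variation of scalar curvature on a compact cscK manifold.

Several of the ideas are borrowed. The reduction to an equation on $X$, and the use of the positivity of $\Delta+1$ to remove the cokernel, are Addison's. Our curvature formula is the counterpart, over a cusp, of the formula for semisimple principal fibrations of Apostolov--Jubert--Lahdili \cite{AJL}, which extends that of Apostolov--Calderbank--Gauduchon--T{\o}nnesen-Friedman \cite{ACGT}. Accordingly, \eqref{eq:main} is a weighted cscK equation in the sense of Lahdili \cite{Lah}, with the affine weight $1+f$ among the unknowns. No result of these three papers is used. Working with invariant potentials follows \cite{LS1}, and solving for a potential and a vector field together is familiar from constructions of extremal metrics such as \cite{APS}.

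Section \ref{sec:construction} derives \eqref{eq:main}, and Section \ref{sec:proof} solves it.

\section{Construction of the Metric}\label{sec:construction}

We keep the convention of \cite{Add} that $d^ch=dh\circ J$ on functions, so that $dd^c=2i\bar\partial\partial$. A K\"ahler form $\alpha$ has Riemannian metric $\alpha(\cdot,J\cdot)$ and trace operator $\Lambda_\alpha$. Its nonnegative Laplacian, Ricci form and scalar curvature are given by
$$\Delta_\alpha=\Lambda_\alpha dd^c,\qquad 2\rho_\alpha=dd^c\ln\det\alpha,\qquad \Scal(\alpha)=\Lambda_\alpha(2\rho_\alpha),$$
the determinant being taken in a holomorphic chart. On $\D^*$ we use the coordinates $\tau=\ln(-\ln|z|)$ and $\theta=\arg z$. Then $d^c\tau=e^{-\tau}d\theta$, and
$$\kappa=dd^c\tau=e^{-\tau}d\theta\wedge d\tau$$
is the complete Poincar\'e metric, with $\rho_\kappa=-\kappa$. Pullbacks from either factor to $\N$ are left implicit.

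Fix a real holomorphic vector field $V$ on $X$, with flow $F_t$. Call a real function $h$ a \emph{$V$-potential} of a closed real $(1,1)$-form $\beta$ if
$$\iota_V\beta=d^ch,\qquad\text{or equivalently}\qquad \iota_{JV}\beta=dh.$$
In that case
\begin{equation}\label{eq:lie}
\Lie_V\beta=dd^ch,\qquad \Lie_{JV}\beta=0,\qquad (JV)h=0.
\end{equation}
When $\beta$ is K\"ahler, the condition says that $V=-\gr_\beta h$. For any function $q$, Cartan's formula gives $\iota_Vdd^cq=d^c(Vq)-d((JV)q)$. Hence
\begin{equation}\label{eq:exact}
(JV)q=0\quad\Longrightarrow\quad Vq\text{ is a $V$-potential of }dd^cq.
\end{equation}

\begin{definition}[\cite{Add}]\label{def:gnarl}
Let $\alpha$ be a K\"ahler metric on $X$ with $V$-potential $f$. The \emph{gnarl} and the \emph{gnarled form} associated to $V$ by $\alpha$ are
$$\Psi=\int_0^\tau F_t^*f\,dt\qquad\text{and}\qquad \varpi=\kappa+\alpha+dd^c\Psi.$$
If $\varpi$ is positive, it is called a \emph{gnarled Poincar\'e-type metric}.
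\end{definition}

The sign of $f$ is the one required by the identity $dd^c\int_0^TF_t^*f\,dt=F_T^*\alpha-\alpha$ on $X$, which is \cite[(2.2)]{Add}. The additive constant in $f$ is not specified there. We will solve the problem with $\int_Xf\alpha^n=0$, although this choice plays no part in the present section.

It pays to apply the same construction to forms that need not be positive. For any $\beta$ with $V$-potential $h$, set
$$G(\beta,h)=\beta+dd^c\int_0^\tau F_t^*h\,dt,$$
so that $\varpi=G(\alpha,1+f)$. Given a function or form $\xi$ on $X$, let $\xi_\tau$ be the function or form on $\N$ whose value at $(z,x)$ is that of $F_t^*\xi$ at $x$ for $t=\tau(z)$; it has no components along $\D^*$. Finally, let $\mathcal{E}\subset T\N$ be the complex line bundle spanned by $E=\partial_\tau-V$ and $JE$.

\begin{lemma}\label{lem:block}
With respect to the splitting $T\N=TX\oplus\mathcal{E}$, the form $G(\beta,h)$ is block diagonal:
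$$G(\beta,h)=\beta_\tau|_{TX}\oplus h_\tau\,\kappa|_{\mathcal{E}}.$$
\end{lemma}

\begin{proof}
The first two $\tau$-derivatives of $\int_0^\tau F_t^*h\,dt$ are $h_\tau$ and $(Vh)_\tau$. By \eqref{eq:lie}, its $dd^c$ in the $X$ variables is $\int_0^\tau F_t^*\Lie_V\beta\,dt=\beta_\tau-\beta$. The chain rule therefore gives
$$G(\beta,h)-h_\tau\kappa=\beta_\tau+(dh)_\tau\wedge d^c\tau+d\tau\wedge(d^ch)_\tau+(Vh)_\tau\,d\tau\wedge d^c\tau.$$
The right side restricts to $\beta_\tau$ on $TX$. Since $F_t$ preserves $V$ and $d^ch(V)=(JV)h=0$, its contractions with $\partial_\tau$ and with $V$ are both equal to $(d^ch)_\tau+(Vh)_\tau\,d^c\tau$. Its kernel thus contains $E$, and also $JE$ because the form has type $(1,1)$. As the kernel of $\kappa$ is $TX$, the lemma follows.
\end{proof}

\begin{prop}\label{prop:scal}
The gnarled form $\varpi$ is positive if and only if $1+f>0$ on $X$. In that case it is a complete K\"ahler metric, its restriction to each $\{z\}\times X$ lies in $[\alpha]$, and
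\begin{equation}\label{eq:scal}
\Scal(\varpi)=\left(\Scal(\alpha)+2\,\frac{\Delta_\alpha f+f}{1+f}\right)_{\!\tau}-2.
\end{equation}
\end{prop}

\begin{proof}
Put $u=1+f$. By Lemma \ref{lem:block}, the blocks of $\varpi$ are $\alpha_\tau$ and $u_\tau\kappa$. This gives the criterion for positivity, and shows that $\varpi$ restricts to $F_{\tau(z)}^*\alpha\in[\alpha]$ on $\{z\}\times X$. Assume now that $u>0$. Then $\varpi\geq(\min u)\kappa$, so a Cauchy sequence in $\N$ projects to a convergent sequence in $\D^*$. It therefore stays in a compact set, and $\varpi$ is complete.

To find the Ricci form, consider the volume form $\mu=u\alpha^n$ on $X$ and set
$$\beta=2\rho_\alpha+dd^c\ln u,\qquad h=\frac{\Lie_V\mu}{\mu}=\Delta_\alpha u-\frac{|du|_\alpha^2}{u}.$$
We claim that $h$ is a $V$-potential of $\beta$. Near a point where $V\neq0$, take a holomorphic chart in which $V$ is constant, and write $\mu$ as $e^q$ times the Euclidean volume form. Then $\beta=dd^cq$ and $h=Vq$. Moreover $(JV)q=0$, since $JV$ preserves $\mu$ by \eqref{eq:lie}. So \eqref{eq:exact} proves the claim where $V\neq0$. It is trivial on the interior of the zero set of $V$, and hence holds everywhere by continuity.

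The block decomposition of $\varpi$ and the definition of $h$ give
$$\varpi^{n+1}=(n+1)\,\kappa\wedge\mu_\tau=(n+1)\exp\left(\int_0^\tau F_t^*h\,dt\right)\kappa\wedge\mu.$$
Applying $dd^c\ln$ to the densities in a product chart, we obtain
$$2\rho_\varpi=-2\kappa+\beta+dd^c\int_0^\tau F_t^*h\,dt=G(\beta,h-2).$$
Thus Lemma \ref{lem:block} applies to the Ricci form as well, and we can take its trace one block at a time:
$$\Scal(\varpi)=\left(\Lambda_\alpha\beta+\frac{h-2}{u}\right)_{\!\tau}.$$
Since $\Lambda_\alpha\beta=\Scal(\alpha)+u^{-1}\Delta_\alpha u+u^{-2}|du|_\alpha^2$, the gradient terms cancel. The bracket equals $\Scal(\alpha)+2(\Delta_\alpha u-1)/u$, which gives \eqref{eq:scal}.
\end{proof}

\section{Proof of Main Result}\label{sec:proof}

We use the following classical fact; see \cite{LS2} or \cite[Chapter 4]{Sz}. Because $\sigma$ is cscK, the derivative $L$ of $\varphi\mapsto\Scal(\sigma+dd^c\varphi)$ at $0$ is a nonzero constant multiple of the Lichnerowicz operator $\mathcal{D}^\star\mathcal{D}$, where $\mathcal{D}=\bar\partial\gr_\sigma^{1,0}$. In particular, $L$ is a real self-adjoint elliptic operator of order four, and its kernel consists of the real functions with holomorphic gradient. Let $\Pi$ be the $L^2(\sigma)$-orthogonal projection onto this finite-dimensional space of smooth functions, and let $\h=\gr_\sigma(\ker L)$.

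By \eqref{eq:lie}, a metric can have a $V$-potential only if it is preserved by $JV$, so we must perturb $\sigma$ among invariant metrics. Let $K$ be the group generated by the flows of the fields $JV$ with $V\in\h$. Its elements are holomorphic isometries of $\sigma$ homotopic to the identity. They therefore fix every harmonic form and commute with $L$, $\Delta_\sigma$ and $\Pi$.

\begin{lemma}\label{lem:potential}
For $V\in\h$, every $\beta\in\Harm$ has a unique $V$-potential $p(V,\beta)$ of $\sigma$-mean zero. It is bilinear in $(V,\beta)$, and it is $K$-invariant when $V$ is.
\end{lemma}

\begin{proof}
Write $V=-\gr_\sigma k$. As $\beta$ is coclosed, $\iota_V\beta=d^*(k\beta)$, which is orthogonal to the harmonic $1$-forms. The same is then true of $\iota_{JV}\beta=-(\iota_V\beta)\circ J$, because $J$ acts isometrically and preserves harmonic $1$-forms. But $\iota_{JV}\beta$ is closed, since $K$ fixes $\beta$. It is therefore exact, and $p(V,\beta)$ is its unique primitive of mean zero. The other assertions follow from uniqueness.
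\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Fix $0<\gamma<1$, and let $\Cs_K^{m,\gamma}$ be the closed subspace of $K$-invariant functions in $\Cs^{m,\gamma}(X)$. A single unknown function will determine both the metric and the vector field. For small $\eta\in\Harm$ and $\varphi\in\Cs_K^{4,\gamma}/\R$, put
$$\alpha=\sigma+\eta+dd^c\varphi,\qquad V=-\gr_\sigma\Pi\varphi,\qquad f=p(V,\sigma+\eta)+V\varphi-c,$$
where the constant $c$ is chosen so that $\int_Xf\alpha^n=0$. All three are $K$-invariant. Since $(JV)\varphi=0$, Lemma \ref{lem:potential} and \eqref{eq:exact} show that $f$ is a $V$-potential of $\alpha$.

Both $\alpha\in\Cs^{2,\gamma}$ and $f+c\in\Cs^{3,\gamma}$ are continuous polynomial functions of $(\eta,\varphi)$, and $c$ is a quotient of two such functions with denominator $\int_X\alpha^n$. Near the origin we have $\alpha>0$ and $1+f>0$. The expression in \eqref{eq:main} is rational in $\alpha$, $f$ and their first two derivatives, with only powers of $\det\alpha$ and $1+f$ as denominators. Hence
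$$\mathcal{S}(\eta,\varphi)=\left[\Scal(\alpha)+2\,\frac{\Delta_\alpha f+f}{1+f}\right]\in\Cs_K^{0,\gamma}/\R$$
is a smooth map near the origin, and $\mathcal{S}(0,0)=0$. For $\eta=0$ we have $f=\Pi\varphi+V\varphi$ up to a constant, and $V\varphi$ is quadratic in $\varphi$. Since $f=0$ at the origin, the derivative of $\mathcal{S}$ in $\varphi$ there is induced by
$$B=L+2(\Delta_\sigma+1)\Pi\;:\;\Cs^{4,\gamma}(X)\longrightarrow\Cs^{0,\gamma}(X).$$

The operator $B$ differs from $L$ by an operator of finite rank, so it is Fredholm of index zero. Suppose that $B\varphi=0$, and put $k=\Pi\varphi$. As $L$ is self-adjoint and $Lk=0$,
$$0=\int_Xk\,B\varphi\;\sigma^n=2\int_X\left(|dk|_\sigma^2+k^2\right)\sigma^n.$$
Thus $k=0$, so $L\varphi=0$, and so $\varphi=\Pi\varphi=0$. Therefore $B$ is an isomorphism. It commutes with $K$ and satisfies $B1=2$, so it induces an isomorphism $\Cs_K^{4,\gamma}/\R\to\Cs_K^{0,\gamma}/\R$. By the implicit function theorem, for every $\eta$ in a neighborhood $U$ of $0$ there is a small $\varphi$ with $\mathcal{S}(\eta,\varphi)=0$. The corresponding $\alpha$ and $f$ satisfy \eqref{eq:main}, with $\alpha>0$ and $1+f>0$.

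It remains to see that $\varphi$ is smooth. Suppose that $\varphi\in\Cs^{m,\gamma}$ with $m\geq4$. Then $\alpha\in\Cs^{m-2,\gamma}$ and $f\in\Cs^{m-1,\gamma}$, so \eqref{eq:main} gives $\Scal(\alpha)\in\Cs^{m-3,\gamma}$. In a holomorphic chart, with $\partial_j$ any real coordinate derivative,
$$\Delta_\alpha\ln\det\alpha=\Scal(\alpha),\qquad \Delta_\alpha(\partial_j\varphi)=\partial_j\ln\det\alpha-\Lambda_\alpha\partial_j(\sigma+\eta).$$
Schauder regularity for the first equation gives $\ln\det\alpha\in\Cs^{m-1,\gamma}$, and for the second it then gives $\partial_j\varphi\in\Cs^{m,\gamma}$. So $\varphi\in\Cs^{m+1,\gamma}$, and $\varphi$ is smooth by induction.

Take $\alpha_\eta=\alpha$ and $V_\eta=V$. By Proposition \ref{prop:scal}, the associated gnarled form is a complete cscK metric on $\N$ whose pullback by each constant section lies in $[\alpha]=[\sigma+\eta]$.
\end{proof}

The normalization of $f$ is inessential in this argument. Any other choice of $c$ that is smooth in $(\eta,\varphi)$ and vanishes at the origin gives the same derivative modulo constants, and the proof goes through unchanged.

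The mean zero normalization does have one advantage: it shows exactly when the gnarl is present. Multiplying \eqref{eq:main} by $f$ and integrating by parts gives
$$\int_Xf\,\Scal(\alpha)\,\alpha^n=-2\int_X\left(\frac{|df|_\alpha^2}{(1+f)^2}+\frac{f^2}{1+f}\right)\alpha^n.$$
Up to a constant factor, the left side is the Futaki invariant of $V_\eta$ for the class $[\sigma+\eta]$, which vanishes if the class contains a cscK metric \cite{Fut}. In that case $f=0$ and $V_\eta=0$. Conversely, if $V_\eta=0$ then $f=0$, and $\alpha_\eta$ is cscK by \eqref{eq:main}. So $V_\eta\neq0$ precisely for those $\eta\in U$ for which $[\sigma+\eta]$ contains no cscK metric.

\end{document}
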